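\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}

\title{A short proof of the $C^*$--ISR property for $\PSL_n(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amrutam proved that, for $n\geq3$, the only unital conjugation-invariant
$C^*$--subalgebras of $C_r^*(\PSL_n(\Z))$ are those generated by normal
subgroups. We give a short, self-contained proof, valid for all $n\geq2$. It
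consists of one norm average and a ping-pong argument with one transvection.
\end{abstract}

\maketitle

\section{Introduction}

A discrete group $\Gamma$ acts by conjugation on its von Neumann algebra
$L(\Gamma)$ and on its reduced $C^*$--algebra $C_r^*(\Gamma)$, and each normal
subgroup $N$ generates an invariant subalgebra of both. When the algebras
$L(N)$ are the only invariant von Neumann subalgebras, one speaks of the
\emph{ISR property} \cite{AJ23}. Results of this kind go back to Chifan--Das
\cite{CD20} and, for higher-rank lattices, to Kalantar--Panagopoulos
\cite{KP23}.

When the algebras $C_r^*(N)$ are the only unital invariant $C^*$--subalgebras,
one speaks of the \emph{$C^*$--ISR property}. This is more delicate, because no
conditional expectation onto the subalgebra is given. Amrutam and Jiang
\cite{AJ26} established it for torsion-free non-amenable hyperbolic groups,
among others. Amrutam \cite{Amr26} then proved the following theorem for
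$n\geq3$.

\begin{theorem}\label{thm:main}
Let $\Gamma=\PSL_n(\Z)$ with $n\geq2$. If $A$ is a unital $C^*$--subalgebra of
$C_r^*(\Gamma)$ which is invariant under conjugation by $\Gamma$, then
$A=C_r^*(N)$ for some normal subgroup $N$ of $\Gamma$.
\end{theorem}

We know of two earlier proofs. The one in \cite{Amr26} starts from the theorem
of Kalantar--Panagopoulos, and places a group unitary in $A$ by averaging onto
the centralizers of Prasad--Rapinchuk generic elements. It concludes with
Margulis's normal subgroup theorem and a Galois correspondence for twisted
crossed products. The second is due to Amrutam, Klisse and Pagliero
\cite{AKP26}. They show that $\Gamma$ has a cyclic form of the Powers property.
From a selflessness theorem for crossed products they deduce that
$C_r^*(\Gamma*\Z)$ embeds in an ultrapower of $C_r^*(\Gamma)$, with the free
generator represented by group elements. They also prove a Fourier extraction
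theorem for groups admitting such an embedding. Their method covers $n=2$ as
well, and it yields relative and crossed product statements that we do not
consider.

The proof below uses none of these results, and it involves no free product or
ultrapower. We approximate each Fourier term of an element of $A$ by an
explicit average of products of three elements of $A$. From the theory of
group $C^*$--algebras we need only two textbook facts \cite[\S2.5]{BO08}: the
canonical trace is faithful, and there is a canonical conditional expectation
onto the reduced $C^*$--algebra of a subgroup.
Section~\ref{sec:strategy} explains the idea and contains all of the analysis.

\section{General strategy}\label{sec:strategy}

In this section $\Gamma$ is any discrete group, $\lambda$ is its left regular
representation, and $\tau_0$ is the canonical trace. For $b\in C_r^*(\Gamma)$
and $z\in\Gamma$ we abbreviate
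\[
 b_z=\lambda(z)\,b\,\lambda(z)^*.
\]

Let $A$ be an invariant subalgebra. As in \cite{AJ26,AKP26}, the goal is to
show that $\tau_0(a\lambda(g)^*)\lambda(g)\in A$ for all $a\in A$ and
$g\in\Gamma$. The arguments of \cite{AJ26,Amr26} average by conjugation. Such
an average preserves a given Fourier term only if the conjugating elements
commute with it, and this is why centralizers have to be understood there. We
instead multiply $a$ on the two sides by \emph{different} conjugates of an
element $b\in A$, using the identity
\begin{equation}\label{eq:twist}
 b_z^*\;a\;b_{g^{-1}z}
 =\bigl(b_z^*\;a\lambda(g)^*\;b_z\bigr)\,\lambda(g).
\end{equation}
The left-hand side lies in $A$. On the right-hand side, the coefficient we are
after has become the trace of $x=a\lambda(g)^*$. So it is enough to recover
$\tau_0(x)$ by averaging $b_z^*xb_z$ over $z$.

Twisted multiplications like \eqref{eq:twist} are familiar from the Galois
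theory of crossed products (see, for example, \cite{CS19}). Their von Neumann
counterpart is the fact that $E_M(\lambda(g))\lambda(g)^*$ commutes with an
invariant subalgebra $M$, where $E_M$ is the trace-preserving expectation
(compare \cite{CD20}). Our observation is that the conjugates of an
\emph{arbitrary} nonzero element of trace zero can serve as the multipliers, so
that nothing has to be known about $A$ in advance.

Given $F\subseteq\Gamma\setminus\{e\}$ and $s\in\Gamma$, an
\emph{$(F,s)$--word} is a product
\[
 f_1s^{k_1}f_2\cdots s^{k_{r-1}}f_r,
 \qquad r\geq1,\quad f_i\in F,\quad k_i\in\Z\setminus\{0\}.
\]
The next proposition is a variant of Powers' averaging \cite{Pow75}. As in
\cite{BCH94}, the average runs over the powers of a single element.

\begin{proposition}\label{prop:average}
Suppose that $\Gamma$ satisfies the following condition.
\begin{enumerate}
\item[(P)] For every finite $F\subseteq\Gamma\setminus\{e\}$ there is
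$s\in\Gamma$ such that no $(F,s)$--word belongs to $\langle s\rangle$.
\end{enumerate}
Let $b,x\in C_r^*(\Gamma)$ with $\tau_0(b)=0$, and let $\varepsilon>0$. Then
there are $s\in\Gamma$ and $K\geq1$ such that
\begin{equation}\label{eq:average}
 \Bigl\|\frac1K\sum_{j=1}^K b_{s^j}^*\,x\,b_{s^j}
 -\tau_0(b^*b)\,\tau_0(x)1\Bigr\|<\varepsilon .
\end{equation}
\end{proposition}

The only norm estimate required is a classical one of Leinert \cite{Lei74};
the sharp constant was found by Akemann and Ostrand \cite{AO76}. We include the
standard proof by counting moments (compare Bo\.zejko \cite{Boz75}).

\begin{lemma}\label{lem:leinert}
Let $w_1,\ldots,w_K\in\Gamma$. Suppose that
\begin{equation}\label{eq:leinert}
 w_{j_1}^{-1}w_{j_2}\cdots w_{j_{2m-1}}^{-1}w_{j_{2m}}
\end{equation}
is different from $e$ whenever $m\geq1$ and $j_i\neq j_{i+1}$ for
$1\leq i<2m$. Then $T=\sum_{j=1}^K\lambda(w_j)$ satisfies $\|T\|\leq2\sqrt K$.
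\end{lemma}

\begin{proof}
The moment $\tau_0((T^*T)^m)$ is the number of sequences $(j_1,\ldots,j_{2m})$
for which \eqref{eq:leinert} equals $e$. Such a sequence has two equal
neighbours. The corresponding factors cancel, and deleting them leaves a
shorter sequence of the same kind. Repeating this, we obtain a non-crossing
pairing of the $2m$ positions in which paired positions carry the same index. A
non-crossing pairing is determined by its set of left endpoints, so there are
at most $2^{2m}$ of them, and each is compatible with $K^m$ sequences. Hence
$\tau_0((T^*T)^m)\leq(4K)^m$. Since $\tau_0$ is faithful,
$\|T\|^2=\lim_m\tau_0((T^*T)^m)^{1/m}\leq4K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
On bounded sets, the left-hand side of \eqref{eq:average} is a Lipschitz
function of $(b,x)$, with a constant that does not depend on $s$ or $K$. By
density we may therefore assume that
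\[
 b=\sum_{h\in B}\beta_h\lambda(h),\qquad x=\sum_{t\in X}\xi_t\lambda(t),
\]
where $B\subseteq\Gamma\setminus\{e\}$ and $X\subseteq\Gamma$ are finite. Let
$F=F^{-1}$ be a finite subset of $\Gamma\setminus\{e\}$ containing every
nontrivial element of $B\cup X\cup B^{-1}B$, and let $s$ be given by (P). For
$j\geq1$,
\[
 b_{s^j}^*\,x\,b_{s^j}
 =\sum_{(h,t,h')\in B\times X\times B}\overline{\beta_h}\,\xi_t\,\beta_{h'}\;
 \lambda\bigl(s^j\,(h^{-1}s^{-j}\,t\,s^jh')\,s^{-j}\bigr).
\]
The triples with $t=e$ and $h=h'$ contribute exactly
$\tau_0(b^*b)\tau_0(x)1$.

Fix any other triple, and put $u_j=h^{-1}s^{-j}ts^jh'$ and
$w_j=s^ju_js^{-j}$. If $t\neq e$, then $u_j$ is an $(F,s)$--word as written. If
$t=e$, then $u_j=h^{-1}h'\in F$. In both cases $u_j$ and $u_j^{-1}$ are
$(F,s)$--words. The product \eqref{eq:leinert} equals
\[
 s^{j_1}\bigl(u_{j_1}^{-1}\,s^{j_2-j_1}\,u_{j_2}\,s^{j_3-j_2}\cdots
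 s^{j_{2m}-j_{2m-1}}\,u_{j_{2m}}\bigr)s^{-j_{2m}}.
\]
When neighbouring indices are distinct, the expression in parentheses is again
an $(F,s)$--word. It therefore lies outside $\langle s\rangle$, and the product
is not $e$. Lemma~\ref{lem:leinert} gives
$\|\frac1K\sum_{j=1}^K\lambda(w_j)\|\leq2/\sqrt K$ for every $K$.

Summing over the triples, we see that the left-hand side of \eqref{eq:average}
is at most
\[
 \frac{2}{\sqrt K}\Bigl(\sum_{h\in B}|\beta_h|\Bigr)^2\sum_{t\in X}|\xi_t|,
\]
which is less than $\varepsilon$ for large $K$.
\end{proof}

What is left is to check (P) for $\PSL_n(\Z)$. The element $s$ will be a
transvection. A transvection also appears in \cite{Amr26}, at Jiang's
suggestion, but there it is fixed in advance. Ours is adapted to the set $F$.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on $n\geq2$ and $\Gamma=\PSL_n(\Z)$. For each $f\in\Gamma$ we fix a
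lift $\tilde f\in\SL_n(\Z)$. Two lifts of the same element agree up to sign,
and $\tilde f$ is a scalar matrix only when $f=e$.

\subsection{Transvections}
Let $v\in\Z^n$, let $\varphi$ be a linear form on $\R^n$ with integer
coefficients such that $\varphi(v)=0$, and let $L\geq1$ be an integer. The map
$y\mapsto\varphi(y)v$ has square zero. Hence $Sy=y+L\varphi(y)v$ defines a
matrix $S\in\SL_n(\Z)$ which fixes $v$, and
\begin{equation}\label{eq:powers}
 S^ky=y+kL\varphi(y)v\qquad(k\in\Z,\ y\in\R^n).
\end{equation}
We shall take $v$ and $\varphi$ in general position with respect to $F$.

\begin{lemma}\label{lem:position}
For every finite $F\subseteq\Gamma\setminus\{e\}$ there are $v\in\Z^n$ and a
linear form $\varphi$ with integer coefficients such that $\varphi(v)=0$ and
$\varphi(\tilde fv)\neq0$ for all $f\in F$.
\end{lemma}

\begin{proof}
We use twice that finitely many proper subspaces cannot cover a vector space
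over $\Q$. The matrices $\tilde f$, $f\in F$, are not scalar, so their
eigenspaces in $\Q^n$ are proper. Hence there is $v\in\Q^n$ with
$\tilde fv\notin\Q v$ for all $f\in F$. Each equation $\varphi(\tilde fv)=0$
then defines a proper subspace of the space of rational linear forms vanishing
at $v$. Choose $\varphi$ in this space outside all these subspaces, and clear
denominators in $v$ and $\varphi$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Condition (P) comes from a ping-pong argument of a standard kind. See
\cite{BCH94,Vig25} for versions with proximal elements, and \cite{GM16} for
ping-pong with transvections in $\SL_n(\Z)$.

\begin{lemma}\label{lem:pingpong}
The group $\Gamma=\PSL_n(\Z)$ satisfies \textup{(P)}.
\end{lemma}

\begin{proof}
Given $F$, take $v$ and $\varphi$ from Lemma~\ref{lem:position}. Let
$\Omega\subseteq\R^n$ be a closed ball with centre $v$ and radius $\delta>0$ so
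small that $\varphi(\tilde fy)\neq0$ for all $y\in\Omega$ and $f\in F$. By
compactness there is an integer $L\geq1$ such that
\[
 \|\tilde fy\|\leq L\delta\,|\varphi(\tilde fy)|
 \qquad(y\in\Omega,\ f\in F).
\]
Let $S$ be the transvection defined by $v$, $\varphi$ and $L$, and let $s$ be
its image in $\Gamma$.

Let $y\in\Omega$, $f\in F$ and $k\in\Z\setminus\{0\}$, and put
$c=kL\varphi(\tilde fy)\neq0$. By \eqref{eq:powers} and the choice of $L$,
\[
 S^k\tilde fy=c\,\bigl(v+c^{-1}\tilde fy\bigr)
 \qquad\text{and}\qquad
 \|c^{-1}\tilde fy\|\leq\delta .
\]
Thus $S^k\tilde f$ maps the cone $U=\R^\times\Omega$ into itself.

Now consider an $(F,s)$--word, with lift
$W=\tilde f_1(S^{k_1}\tilde f_2)\cdots(S^{k_{r-1}}\tilde f_r)$. Since $v\in U$,
we have $Wv\in\tilde f_1U$, and so $\varphi(Wv)\neq0$. On the other hand,
$\varphi(\pm S^kv)=\pm\varphi(v)=0$ for every $k\in\Z$. Hence the word is not a
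power of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $A=\CC1$, take $N=\{e\}$. Otherwise, subtracting the trace from a non-scalar
element of $A$ and rescaling, we find $b\in A$ with $\tau_0(b)=0$ and
$\tau_0(b^*b)=1$.

Let $a\in A$, $g\in\Gamma$ and $\varepsilon>0$. By Lemma~\ref{lem:pingpong} we
may apply Proposition~\ref{prop:average} to $b$ and $x=a\lambda(g)^*$.
Multiplying on the right by $\lambda(g)$ and using \eqref{eq:twist}, we get
\[
 \Bigl\|\frac1K\sum_{j=1}^K b_{s^j}^*\;a\;b_{g^{-1}s^j}
 -\tau_0(a\lambda(g)^*)\,\lambda(g)\Bigr\|<\varepsilon .
\]
The average lies in $A$, because $A$ is invariant. As $A$ is closed,
\begin{equation}\label{eq:extraction}
 \tau_0(a\lambda(g)^*)\,\lambda(g)\in A\qquad(a\in A,\ g\in\Gamma).
\end{equation}

We finish as in \cite{AJ26}. The set $N=\{g\in\Gamma:\lambda(g)\in A\}$ is a
normal subgroup, and $C_r^*(N)\subseteq A$. Let
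$E_N:C_r^*(\Gamma)\to C_r^*(N)$ be the canonical conditional expectation, which
keeps the Fourier coefficients on $N$ and annihilates the others. If $a\in A$,
then by \eqref{eq:extraction} its Fourier coefficients vanish outside $N$. So
$a$ and $E_N(a)$ have the same Fourier coefficients, and $a=E_N(a)$ because
$\tau_0$ is faithful. Therefore $A=C_r^*(N)$.
\end{proof}

\begin{remark}
The same average shows that every Powers group has the $C^*$--ISR property; in
\cite{AKP26} this is obtained under the cyclic Powers property. Given $F$ and
$K$, a Powers group has by definition a partition $C\sqcup D$ and elements
$z_0,\ldots,z_K$ such that $fC\subseteq D$ for $f\in F$ and the sets $z_jD$ are
pairwise disjoint. After a left translation $z_0=e$, so that
$z_j^{\pm1}D\subseteq C$ for $j\geq1$. Use $z_j$ in place of $s^j$ in the proof
of Proposition~\ref{prop:average}. Then $u_jC\subseteq D$, so the mutually
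orthogonal projections $P_j$ onto $\ell^2(z_jD)$ satisfy
\[
 \lambda(w_j)=P_j\lambda(w_j)+(1-P_j)\lambda(w_j)P_j .
\]
Summing over $1\leq j\leq K$ gives two operators of norm at most $\sqrt K$.
This is Powers' estimate, and it takes the place of Lemma~\ref{lem:leinert}.
The rest of the argument is unchanged.
\end{remark}

\end{document}
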